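\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{New growth exponents of a random nonlinear oscillator due to zeros of the noise spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of an undamped nonlinear oscillator driven by a Gaussian parametric noise whose spectrum decays as $\omega^{-2\sigma}$ on average, with $\sigma\ge1$, but may oscillate and vanish. The frequency of the oscillator grows as $t^{1/z}$. The known value $z=2\sigma+2$ is only the smallest possible one: every $z$ in $[2\sigma+2,2\sigma+4)$ occurs. For equally spaced zeros of order $2q$, where second order averaging predicts saturation, we prove that $z=2\sigma+4-1/q$. A moving average of white noise thus gives $z=5$ instead of $4$. We obtain the limit distribution and all its moments with exact prefactors. The derivation applies to the full equation of motion at fixed noise amplitude, and all errors are controlled.
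\end{abstract}
\maketitle

An oscillator with a fluctuating stiffness draws energy from the noise, and without friction a nonlinear restoring force makes this growth algebraic. Mallick and Marcq calculated the exponents for white noise \cite{MM1} and for Ornstein-Uhlenbeck noise \cite{MM2}. Mallick \cite{M07} then argued, from a second order cumulant expansion of a simplified model, that for a spectrum decaying as $\omega^{-2\sigma}$ the exponents are fixed by $\sigma$ and by the degree of the potential. He later obtained the asymptotic distribution with its prefactors \cite{M09}, using the Markovian approximation of Carmeli and Nitzan \cite{CN}. To our knowledge this is the most complete published result, and the same effective equation is used in current work on the heating of trapped atoms \cite{RJM}. These derivations are formal. The classical averaging theorems \cite{Kh,PK} concern weak noise rather than long times at fixed noise, and they also stop at second order.

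Many simple noises have a spectrum that follows a power law only on average. For instance, white noise averaged over a sliding window has a spectrum with infinitely many zeros. Here we solve the long time problem for a class of noises that contains such examples as well as pure power laws. The effective equation of \cite{M07,M09} must then be completed by a fourth order term, which changes the exponents. This term is related to the resonance broadening of plasma physics \cite{Dupree}. Our derivation combines the perturbed test function method \cite{Kushner}, used at high energy in the spirit of Hairer and Mattingly \cite{HM}, with the adiabatic invariant to all orders \cite{Kruskal}.

\section{The oscillator and the noise in frequency-angle variables}

We study the equation
\begin{equation}
\ddot x+x^{2n-1}=x\,\xi(t),\label{eq}
\end{equation}
where $n\ge2$ is an integer. The initial condition is any given point of the phase plane other than the origin. Let $c_n$ be the solution for $\xi=0$ with $c_n(0)=1$, $c_n'(0)=0$. We define the amplitude $X$, the frequency $\Omega$ and the angle $\phi$ by
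\begin{equation}
x=Xc_n(\phi/\kappa),\quad \dot x=X^nc_n'(\phi/\kappa),\quad \Omega=\kappa X^{n-1},\qquad
\frac\pi\kappa=\sqrt n\int_0^1\frac{\dd u}{\sqrt{1-u^{2n}}}.
\end{equation}
The energy is $E=X^{2n}/2n$, and $\Omega$ is the angular frequency of $x^2$ in the free motion. Equation~(\ref{eq}) becomes
\begin{equation}
\dot\Omega=a(\phi)\,\xi,\qquad \dot\phi=\Omega+\frac{b(\phi)}{\Omega}\,\xi,\qquad
b=-\kappa^2c_n^2(\phi/\kappa),\quad a=-\frac{n-1}{2}\,b'.\label{sys}
\end{equation}
The functions $a$ and $b$ are analytic and $2\pi$-periodic, so their Fourier coefficients $a_\ell$, $b_\ell$ decay exponentially. The $b_\ell$ are real, the $a_\ell$ are imaginary, $a_0=0$ and $b_0\neq0$. Moreover $a_1\ne0$, because $b$ is strictly monotonic on $[0,\pi]$. We put
\begin{equation}
\alpha=\frac{n+1}{n-1},\qquad M_p=\sum_{\ell\ge1}\ell^{2p}|a_\ell|^2 .
\end{equation}
The flow preserves the area, which is proportional to $\Omega^{\alpha-1}\dd\Omega\,\dd\phi$.

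The noise is obtained from a Wiener process $W$ by a real causal filter:
\begin{equation}
\xi(t)=\int_{-\infty}^t h(t-s)\,\dd W(s),\qquad H(\omega)=\int_0^\infty e^{i\omega s}h(s)\,\dd s .
\end{equation}
Its spectrum is $S=|H|^2$. We write $[\omega]=1+|\omega|$ and denote positive constants by $C$. We assume that, for some real $\sigma\ge1$:
\begin{itemize}
\item[(A)] $|H^{(j)}(\omega)|\le C_j[\omega]^{-\sigma}$ for all $j\ge0$;
\item[(B)] $\int_\omega^{\omega+\omega_0}S\ge\omega^{-2\sigma}/C$ for some fixed $\omega_0$ and all large $\omega$;
\item[(C)] there is a real, smooth, compactly supported $v\ne0$ whose Fourier transform satisfies $\int|\hat v|^2/S<\infty$.
\end{itemize}
Conditions (A) and (B) say that the memory is short and that $S$ decays as $\omega^{-2\sigma}$ on average. Condition (C) says that the noise on some bounded interval is not determined by its values elsewhere. Our main examples have
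\begin{equation}
S(\omega)=\big(1+o(1)\big)\frac{\cD\,P(\omega)}{|\omega\tau|^{2\sigma}}\quad(|\omega|\to\infty),\qquad
P(\omega)=\Big(2\sin\frac{\omega\tau}{2}\Big)^{2q},\label{comb}
\end{equation}
with $q$ an integer. They include $H=\sqrt{\cD}\,(1-e^{i\omega\tau})^q(1-i\omega\tau)^{-\sigma}$, and the moving average of white noise
\begin{equation}
\xi(t)=\sqrt{\cD}\;\frac{W(t)-W(t-\tau)}{\tau},\label{MA}
\end{equation}
for which $\sigma=q=1$. In both cases (A) and (B) are clear, and (C) holds with $v$ the $q$-th difference, with step $\tau$, of a bump function.

In our variables, the effective equation of \cite{M09} for the density $p_t$ of $\Omega$ reads
\begin{equation}
\partial_tp_t=\partial_\Omega\Big(\Omega^{\alpha-1}D_1\,\partial_\Omega\big(\Omega^{1-\alpha}p_t\big)\Big),\qquad
D_1(\Omega)=\sum_{\ell\ge1}|a_\ell|^2S(\ell\Omega).\label{old}
\end{equation}
For a pure power law ($q=0$) it gives the scaling $\Omega\sim t^{1/(2\sigma+2)}$ of \cite{M07}. For $q\ge1$, all the terms of $D_1$ vanish together whenever $\Omega\tau$ is a large multiple of $2\pi$. Since $1/D_1$ is not integrable there, Eq.~(\ref{old}) predicts that these levels are barriers that the oscillator never crosses.

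\section{Scaling behaviour in presence of spectral zeros}

The coefficient that governs the growth is $D=D_1+D_2$, where
\begin{gather}
D_2(\Omega)=\frac1{4\pi}\int_{-\Omega/2}^{\Omega/2}\dd u\,\Big\{\frac{b_0^2S(u)}{\Omega^2}\sum_{\ell\ne0}\ell^2\Delta_\ell
+\frac12\sum_{j,\ell\ne0}(j-\ell)^2\Delta_j\Delta_\ell\Big\},\label{D2}\\
\Delta_\ell=|a_\ell|^2\,\frac{|H(\ell\Omega+u)-H(\ell\Omega)|^2}{u^2}.\nonumber
\end{gather}
We shall prove the following statements under (A)--(C). The sign $\simeq$ means that the ratio tends to 1.

\medskip\noindent{\bf (i)} For large $t$, $\langle\Omega^{2\sigma+2}\rangle\le Ct$ and $\langle\Omega^{2\sigma+4}\rangle\ge t/C$.

\medskip\noindent{\bf (ii)} Suppose that, for some constants $z$ and $D_*$,
\begin{equation}
\int^\Omega\frac{\dd y}{D(y)}\simeq\frac{\Omega^{z-1}}{(z-1)D_*}\qquad(\Omega\to\infty).\label{res}
\end{equation}
Then $\Omega^z/(z^2D_*t)$ converges in law to the Gamma distribution with parameter $\alpha/z$, and for every $m>0$
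\begin{equation}
\langle\Omega^m\rangle\simeq\frac{\Gamma\big((\alpha+m)/z\big)}{\Gamma(\alpha/z)}\,(z^2D_*t)^{m/z}.\label{mom}
\end{equation}

\noindent{\bf (iii)} For a spectrum of the form (\ref{comb}) with $q\ge1$, Eq.~(\ref{res}) holds with
\begin{gather}
z=2\sigma+4-\frac1q,\qquad
D_*=2q\sin\frac{\pi}{2q}\;\frac{\cD}{\tau^{2\sigma}}\,M_{q-\sigma}^{1/2q}\,\Lambda^{1-1/2q},\label{z}\\
\Lambda=\frac{M_{1-\sigma}}{2\pi}\int_{-\infty}^{\infty}\frac{P(u)}{u^2}\Big(b_0^2S(u)+2\delta_{\sigma,1}M_{-1}\frac{\cD P(u)}{u^2\tau^2}\Big)\dd u.\label{Lambda}
\end{gather}

\noindent{\bf (iv)} For each $\sigma$, every $z\in[2\sigma+2,2\sigma+4)$ is attained by some noise.

\medskip
The energy, the amplitude and the peak velocity therefore scale as
\begin{equation}
E\sim(D_*t)^{\frac{2n}{z(n-1)}},\qquad X\sim(D_*t)^{\frac1{z(n-1)}},\qquad \sqrt{2E}\sim(D_*t)^{\frac n{z(n-1)}}.
\end{equation}
For $q=0$ the term $D_2$ is negligible. Then $z=2\sigma+2$ and $D_*=\cD\tau^{-2\sigma}M_{-\sigma}$, and we recover the exponents of \cite{M07} and the distribution of \cite{MM2,M09}. For the moving average (\ref{MA}), the integral $\int P^2u^{-4}\dd u=4\pi\tau^3/3$ gives
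\begin{equation}
z=5,\qquad D_*=2M_0\sqrt{\tfrac23\,(b_0^2+2M_{-1})}\;(\cD/\tau)^{3/2}.
\end{equation}
When $n=2$ the mean energy thus grows as $t^{4/5}$, whereas an Ornstein-Uhlenbeck noise with the same average spectral tail makes it grow as $t$.

We now turn to the derivation. Two facts prevent a simple truncation at fourth order. A barrier can be as narrow as $1/\Omega$, which is also the size of the fast fluctuations of $\Omega$. Furthermore, the local drift is far larger than the net drift that we want to calculate. We first remove the fluctuations by a change of variable (Steps 1--3). We then average to arbitrary order and fix the drift by conservation of area (Steps 4 and 5). Step 6 treats low energies, and Steps 7 and 8 conclude.

\medskip\noindent{\it Step 1. Functions of the past of the noise.}
We call {\it field} a finite sum of multiple Wiener integrals
\begin{equation}
G(\Omega,\phi)=\sum_{p\ge0}\int_{t_i<t}g_p(\Omega,\phi;t-t_1,\dots,t-t_p)\,\dd W(t_1)\cdots\dd W(t_p),
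\end{equation}
with kernels $g_p(\Omega,\phi;s)$ symmetric in $s\in{\mathbb R}_+^p$ and $2\pi$-periodic in $\phi$. It belongs to $\cP^m$ if each $g_p$ and each of its derivatives in $(\Omega,\phi)$, multiplied by any polynomial in $s$, has an $L^2(\dd s)$ norm that is $O(\Omega^m)$ for $\Omega\ge1$. The product formula for Wiener integrals \cite{Nualart} gives $\cP^m\cP^{m'}\subset\cP^{m+m'}$. Let $r$ be the integer part of $\sigma$. By (A), $\xi$ and its first $r-1$ time derivatives are in $\cP^0$. We write $\partial=\partial_\Omega$, and $\overline G$ for the average over $\phi$ and the noise at fixed $\Omega$. A {\it scalar} is a non-random function of $\Omega$ alone.

The letter $\Xi$ stands for any stationary functional of the noise with finite moments of all orders, and $\cO(\Omega^m)$ for a quantity bounded by $\Xi\,(1+\Omega)^m$. All $L^k$ norms are equivalent on a finite sum of Wiener chaoses \cite{Nualart}. Applying the Sobolev inequality with large $k$ on each strip $j\le\Omega\le j+1$, and summing over $j$, we see that a field in $\cP^m$ is $\cO(\Omega^{m+\epsilon})$ for every $\epsilon>0$. The fields constructed below are cut off smoothly so as to vanish for $\Omega\le1$. This affects only $\Omega\le2$, and the resulting errors are $\cO(\Omega^{-K})$ for every $K$.

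A field $V$ is {\it regular} if along the free motion it has an It\^o differential $\dd V=\cL_0V\dd t+\nabla V\dd W$, with $\cL_0V$ and $\nabla V$ in some $\cP^m$. Products and derivatives of regular fields are regular, $\nabla$ is a derivation that commutes with $\partial$, and
\begin{equation}
\cL_0(UV)=U\cL_0V+V\cL_0U+\nabla U\,\nabla V,\qquad \cL_0\partial=\partial\cL_0-\partial_\phi.\label{rules}
\end{equation}
Along the true motion, the It\^o-Wentzell formula \cite{Kunita} gives $\dd V=\cL V\dd t+\nabla V\dd W$, where
\begin{equation}
\cL=\cL_0+\cL_1,\qquad \cL_1=\xi\,(a\,\partial+\Omega^{-1}b\,\partial_\phi).
\end{equation}

To invert $\cL_0$, we integrate the conditional expectation along the future free motion. For a field $G$ with a single kernel $e^{i\ell\phi}g(\Omega;s_1,\dots,s_p)$, $p\ge1$, this defines a regular field $\cR G$. The kernels of $\cR G$ and $\nabla\cR G$ are
\begin{equation}
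e^{i\ell\phi}\!\int_0^\infty\! e^{i\ell\Omega u}g(s_1+u,\dots,s_p+u)\,\dd u,\qquad
p\,e^{i\ell\phi}\!\int_0^\infty\! e^{i\ell\Omega u}g(u,s_2+u,\dots,s_p+u)\,\dd u.\label{R}
\end{equation}
For $p=0$ we set $\cR G=-\Omega^{-1}\partial_\phi^{-1}(G-\overline G)$, taking the primitive with zero mean. Differentiation in $\Omega$ produces powers of $\ell u$, which the decay of the kernels absorbs. Hence $\cR$ and $\nabla\cR$ preserve $\cP^m$, and
\begin{equation}
\cL_0\cR G=\overline G-G,\qquad \cR\cL_0V=\overline V-V.\label{inv}
\end{equation}

The first corrector is $\chi=\cR(a\xi)$. The kernel of its $\ell$-th harmonic has the Fourier transform $a_\ell H_\ell(\omega)$, where for $\ell\ne0$
\begin{equation}
H_\ell(\omega)=\frac{H(\omega)-H(\ell\Omega)}{i(\omega-\ell\Omega)},\qquad
|H_\ell(\omega)|\le C\Big(\frac{\Omega^{-\sigma}}{[\omega-\ell\Omega]}+\frac{[\omega]^{-\sigma}}{\Omega}\Big).\label{Hl}
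\end{equation}
The bound follows from (A) by treating separately $|\omega-\ell\Omega|\le1$, $1<|\omega-\ell\Omega|\le\Omega/2$ and the rest. It holds for all derivatives in $\omega$ and $\Omega$, up to powers of $\ell$. Consequently
\begin{equation}
\chi\in\cP^{-1},\qquad \Sigma_1:=\nabla\chi=\sum_\ell a_\ell H(\ell\Omega)e^{i\ell\phi}\in\cP^{-\sigma}.
\end{equation}
For $G\in\cP^m$, Eqs.~(\ref{rules}) and (\ref{inv}) now give
\begin{equation}
V=(1+\chi\partial)\cR G\quad\Longrightarrow\quad G+\cL V\in\overline G+\cP^{m-1},\qquad \nabla V\in\nabla\cR G+\cP^{m-1}.\label{hom}
\end{equation}
Indeed, the only term of $\cL_1V$ that is not in $\cP^{m-1}$ is $a\xi\,\partial\cR G$, and it cancels against $(\cL_0\chi)\,\partial\cR G$.

\medskip\noindent{\it Step 2. The corrected frequency.}
For any $K$ we construct a regular field $Y\in\Omega+\chi+\cP^{-2}$ and a scalar $\beta\in\cP^{-2}$ such that
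\begin{equation}
\cL Y=\beta(Y)+\cO(\Omega^{-K}),\qquad \nabla Y\equiv\Sigma_1+\nabla(\chi\partial\chi)+\Sigma_2.\label{Y}
\end{equation}
Here $\equiv$ denotes equality modulo $\cP^{-r-2}$, and
\begin{equation}
\Sigma_2=\nabla\cR\,U,\qquad U=(\Omega^{-1}b\,\xi-\chi)\,\partial_\phi\chi .
\end{equation}

We start from the adiabatic invariant \cite{Kruskal}. With $I=\Omega^\alpha$, the system (\ref{sys}) has the Hamiltonian $\frac{\alpha}{\alpha+1}I\Omega+\frac{\alpha}{\alpha-1}I\Omega^{-1}b\,\xi$. Give the formal variable $\xi^{(j)}$ the weight $j+2$. Consider a term $I\Omega^{1-k}p$ of the Hamiltonian, where $p$ is a polynomial of weight $k$ with coefficients periodic in $\phi$. Its oscillating part $\tilde p$ is removed by the canonical transformation generated by $I\Omega^{-k}\partial_\phi^{-1}\tilde p$, which creates only terms of the same form and of higher weight. Iteration makes the Hamiltonian formally independent of the angle. The new action, raised to the power $1/\alpha$, is a conserved formal series $\Omega+\sum_{k\ge2}\Omega^{1-k}p_k$, with $p_k$ of weight $k$. Its terms linear in the noise are $\phi$-derivatives of generators, so they have zero angular mean.

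If $r\ge2$, set $\xi^{(j)}=0$ for $j\ge r-1$ in this series, truncate it at a high weight, and call the result $Y_0$. Then $\cL Y_0\equiv\xi^{(r-1)}\,\partial Y_0/\partial\xi^{(r-2)}$. If $r=1$, take $Y_0=\Omega$. In both cases $\nabla Y_0=0$, and counting weights gives
\begin{equation}
\cL Y_0\equiv\Omega^{1-r}\xi^{(r-1)}\tilde a(\phi)+\Omega^{-1-r}\xi\,\xi^{(r-1)}\tilde b(\phi),
\end{equation}
with $\tilde a$, $\tilde b$ smooth and $\tilde a$ of zero mean.

Let $\psi=\cR(\Omega^{1-r}\xi^{(r-1)}\tilde a)$. The estimate (\ref{Hl}), applied to the filter $(-i\omega)^{r-1}H$, shows that $\psi$ and $\nabla\psi$ are in $\cP^{-r}$. By (\ref{rules}), $\cL_0\partial^j\psi\in\cP^{-r}$ and $\cL_0\partial^j\chi\in\cP^{-1}$ for $j\ge1$. Put
\begin{equation}
Z=Y_0+\psi+\chi\partial\psi+\tfrac12\partial(\chi^2\partial\psi).
\end{equation}
In $\cL Z$, the terms $a\xi\,\partial\psi$ and $a\xi\,\partial(\chi\partial\psi)$ cancel against those in which $\cL_0$ acts on an undifferentiated $\chi$. What remains is
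\begin{equation}
\cL Z\equiv U':=\Omega^{-1-r}\xi\xi^{(r-1)}\tilde b+\Omega^{-1}b\,\xi\,\partial_\phi\psi+\chi\cL_0\partial\psi+\nabla\chi\,\nabla\partial\psi\ \in\ \cP^{-r-1}.\label{LZ}
\end{equation}

For $Y\in\Omega+\cP^{-1}$ and $G\in\cP^m$, Taylor's formula with $J$ large gives
\begin{equation}
G(Y,\phi)=\sum_{j<J}\frac{(Y-\Omega)^j}{j!}\,\partial^jG(\Omega,\phi)+\cO(\Omega^{-K}),\label{taylor}
\end{equation}
and the $j$-th term is in $\cP^{m-j}$. Suppose that $\cL Y=\beta(Y)+G+\cO(\Omega^{-K})$ with $\beta\in\cP^{-2}$, $G\in\cP^m$ and $m\le-2$. Replace $Y$ by $Y+(1+\chi\partial)\cR G$ and $\beta$ by $\beta+\overline G$. By (\ref{hom}) and (\ref{taylor}), the same relation then holds with $m-1$ in place of $m$. Starting from $Y=Z$ and $\beta=0$, finitely many such steps give the first equation in (\ref{Y}), together with $\nabla Y\equiv\nabla Z+\nabla\cR U'$.

To identify this expression, replace $h$ by $\lambda h$ and write $Z=\Omega+\sum_k\lambda^kZ_k$. For $k\ge2$ we have $Z_k\in\cP^{-2}$, and for $k\ge3$ we have $\nabla Z_k\equiv0$. Since $U'$ is quadratic in $\lambda$, Eq.~(\ref{LZ}) at order $\lambda$ gives $Z_1\equiv\chi$ and $\nabla Z_1\equiv\Sigma_1$. At order $\lambda^2$ it gives $\cL_0Z_2+\cL_1\chi\equiv U'$. On the other hand, by (\ref{rules}),
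\begin{equation}
\cL_0(\chi\partial\chi)+\cL_1\chi=U+\Sigma_1\partial\Sigma_1 .
\end{equation}
We subtract the two relations and apply $\nabla\cR$, which annihilates non-random functions. By (\ref{inv}), $\nabla Z_2+\nabla\cR U'\equiv\nabla(\chi\partial\chi)+\Sigma_2$. This completes the proof of (\ref{Y}).

\medskip\noindent{\it Step 3. The diffusion coefficient.}
We show that
\begin{equation}
\Sigma_2\in\cP^{-\sigma-1},\qquad \tfrac12\overline{\Sigma_2^2}=D_2+O(\Omega^{-2\sigma-3}).\label{S2}
\end{equation}
Consider $e^{ik\phi}$ times the product of two single Wiener integrals with kernels $g'$ and $g''$. By (\ref{R}), its image under $\nabla\cR$ is $e^{ik\phi}$ times the single integral with kernel
\begin{equation}
g(s)=\int e^{ik\Omega u}\big(g'(u)g''(s+u)+g''(u)g'(s+u)\big)\dd u .
\end{equation}
With $g'$ and $g''$ set to zero at negative times, this formula extends $g$ to $s<0$, and $g(-s)=e^{ik\Omega s}g(s)$. The extended kernel of the $k$-th harmonic of $\Sigma_2$ thus has the Fourier transform $T_k(\omega)+T_k(\omega')$, where $\omega'=k\Omega-\omega$ and
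\begin{equation}
T_k(\omega)=\sum_{j+\ell=k}\Big(\frac{b_j}{\Omega}H(\omega')-a_jH_j(\omega')\Big)\,i\ell a_\ell H_\ell(\omega).
\end{equation}
Half of the squared norm of this kernel lies in $s>0$, so
\begin{equation}
\tfrac12\overline{\Sigma_2^2}=\frac1{8\pi}\sum_k\int|T_k(\omega)+T_k(\omega')|^2\,\dd\omega.\label{pars}
\end{equation}

For $k=0$ there is a cancellation. We have $T_0(-\omega)=T_0(\omega)^*$, the numbers $i\ell a_\ell b_\ell$ are real, and $(H(\omega)-H(\ell\Omega))^*H_\ell(\omega)$ is imaginary. Hence
\begin{equation}
T_0(\omega)+T_0(-\omega)=\frac2\Omega\sum_\ell i\ell a_\ell b_\ell\;{\rm Re}\big(H(\ell\Omega)^*H_\ell(\omega)\big).
\end{equation}
This function and all its derivatives have $L^2$ norms $O(\Omega^{-\sigma-2})$.

For $k\neq0$, put $u=\omega-\ell\Omega=j\Omega-\omega'$. By (\ref{Hl}), the term $(j,\ell)$ of $T_k$ and each of its derivatives are bounded, up to a factor rapidly decreasing in $(j,\ell)$, by
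\begin{equation}
\frac{\Omega^{-2\sigma}}{[u]^2}+\frac{\Omega^{-\sigma-1}}{[u]}\big([\omega]^{-\sigma}+[\omega']^{-\sigma}\big)+\Omega^{-2}[\omega]^{-\sigma}[\omega']^{-\sigma}.\label{maj}
\end{equation}
A product $[\omega-\nu]^{-p}[\omega-\nu']^{-p'}$ with $p,p'\ge1$ and $|\nu-\nu'|\ge\Omega$ has norm $O(\Omega^{-\min(p,p')})$. The norm of (\ref{maj}) is therefore $O(\Omega^{-\sigma-1})$, which proves the first claim in (\ref{S2}). With an error $O(\Omega^{-\sigma-2})$ in norm, we may also restrict each term to $|u|<\Omega/2$ and then drop the $b_j$ with $j\ne0$. On the window $|u|<\Omega/2$ around $\omega=\ell\Omega$, the function $T_k(\omega)+T_k(\omega')$ then reduces to
\begin{equation}
\frac{b_0}{\Omega}H(-u)\,i\ell a_\ell H_\ell(\ell\Omega+u)\quad(j=0),\qquad
-i(j+\ell)a_ja_\ell H_j(j\Omega-u)H_\ell(\ell\Omega+u)\quad(j,\ell\ne0).
\end{equation}
The window $\ell=0$ contributes as much as the window $j=0$. The second expression vanishes for $j+\ell=0$, so that case need not be excluded. Inserting these expressions in (\ref{pars}) and changing $j$ into $-j$ gives (\ref{D2}), and (\ref{S2}) follows.

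Next we define the local scale $\rho$ and claim that, for large $\Omega$,
\begin{equation}
\rho^2:=\Omega^{2\sigma}D_1+\Omega^{-2},\qquad \Omega^{-2\sigma}\rho^2/C\le D\le C\,\Omega^{-2\sigma}\rho^2.\label{rho}
\end{equation}
The upper bound follows from (\ref{S2}). For the lower bound we must show $D\ge\Omega^{-2\sigma-2}/C$. As $a_1\ne0$, this is clear unless $\Omega^\sigma|H(\Omega)|$ is small. In that case (A) and (B) imply that $|H(\Omega+u)-H(\Omega)|\ge\Omega^{-\sigma}/C$ on a subset of $[0,\omega_0]$ of measure at least $1/C$. By (C), $S>0$ almost everywhere, so the integral of $S$ over any such set is bounded below. The first term of (\ref{D2}) then gives the claim. Note that $1/\Omega\le\rho\le C$.

\medskip\noindent{\it Step 4. Averaging to arbitrary order.}
Iterating (\ref{taylor}), we can write any $G\in\cP^m$ as $\tilde G(Y,\phi)+\cO(\Omega^{-K})$, with $\tilde G\in G+\cP^{m-1}$. Up to errors $\cO(\Omega^{-K})$ in the coefficients, the motion for $\Omega\ge1$ is therefore
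\begin{equation}
\dd Y=\beta(Y)\dd t+\Sigma(Y,\phi)\dd W,\qquad \dd\phi=\big(Y+\Theta(Y,\phi)\big)\dd t,
\end{equation}
where $\Theta\in\cP^{-1}$ and $\Sigma\equiv\Sigma_1(1+\partial\chi)+\Sigma_2$. The term $\chi\partial\Sigma_1$ of (\ref{Y}) has been absorbed into $\Sigma_1(Y,\phi)$. From now on we denote the first argument of a field by $y$. Since $\Sigma_1$ is not random, $\Sigma_2$ is centred and $r+2>\sigma+1$, Eqs.~(\ref{S2}) and (\ref{rho}) give
\begin{equation}
\tfrac12\overline{\Sigma^2}(y)\simeq D(y).
\end{equation}
By the It\^o-Wentzell formula, a regular field evaluated at $(Y,\phi)$ has the drift $(\cL_0+\cL')V$, up to the same errors in the coefficients, where
\begin{equation}
\cL'=\Theta\,\partial_\phi+\beta\,\partial+\Sigma\,\partial\nabla+\tfrac12\Sigma^2\partial^2 .
\end{equation}
We keep the symbol $\cL$ for the exact drift.

We need classes of fields that vary on the scale $\rho$. For a weight $w=y^m\rho^j$, define $\cQ(w)$ in the same way as $\cP^m$, but with the bound $O(y^\epsilon w\rho^{-i})$, for every $\epsilon>0$, when $i$ derivatives in $y$ are taken. As a weight, $D$ stands for $y^{-2\sigma}\rho^2$. We use four properties.

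(a) We have $\cP^m\subset\cQ(y^m)$ and $\cQ(w)\cQ(w')\subset\cQ(ww')$. The operators $\cR$ and $\nabla\cR$ preserve $\cQ(w)$ and commute with multiplication by scalars.

(b) For all $j$, $\rho^j\in\cQ(\rho^j)$. Indeed, all derivatives of $\rho^2$ are bounded, and $|\partial\rho^2|\le C\rho$ by the Cauchy-Schwarz inequality.

(c) $\Sigma\in\cQ(y^{-\sigma}\rho)$. This is immediate for $\Sigma-\Sigma_1\in\cP^{-\sigma-1}$, and for the $y$-derivatives of $\Sigma_1\in\cP^{-\sigma}$. For $\Sigma_1$ and its $\phi$-derivatives, we use
\[
|a_\ell H(\ell y)|\le Cy^{-\sigma}\min(\rho,e^{-|\ell|/C})\le Cy^{\epsilon-\sigma}\rho\,e^{-\epsilon|\ell|/C}.
\]

(d) A field $G\in\cQ(w)$ satisfies $|G|\le\Xi\,y^{3/2}w$. This follows from the Sobolev argument of Step 1 applied to $G/w$, whose first derivatives have norms $O(y^{1+\epsilon})$.

Let $f$ be a smooth scalar, with polynomially bounded derivatives, that vanishes for $y\le2$. Given $N$, define
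\begin{equation}
G_0=\beta f'+\tfrac12\Sigma^2f'',\qquad G_{i+1}=\cL'\cR G_i,\qquad F=\Big(f+\sum_{i<N}\cR G_i\Big)(Y,\phi).
\end{equation}
By (\ref{inv}), the operator $\cL_0+\cL'$ maps the expression in parentheses to $\sum_{i<N}\overline{G_i}+G_N$. The scalar $\beta f'$ is annihilated by $\cR$. Each of $\Theta$, $\beta/\rho$ and $\Sigma/\rho$ lies in $\cQ(1/y)$. By induction, for $i\ge1$,
\begin{equation}
G_i=\sum_{j=2}^{2i+2}G_{ij}f^{(j)},\qquad G_{ij}\in\cQ(D\rho^{j-2}y^{-i})\cap\cP^{-2},\label{Gij}
\end{equation}
with $G_{ij}$ independent of $f$. Taking $K$ large compared with $N$ and using (d), we obtain
\begin{equation}
|\cL F-{\mathcal A}f(Y)|\le\Xi\,(1+\Omega)^{-N}\sum_{j=1}^{2N+2}\big(\rho^{j-1}|f^{(j)}|\big)(Y),\qquad
{\mathcal A}f=\beta f'+\sum_{j=2}^{2N}A_jf^{(j)}.\label{avg}
\end{equation}
The scalars $A_j$ are in $\cP^{-2}$. Moreover $A_2-\frac12\overline{\Sigma^2}\in\cQ(D/y)$, and $A_j\in\cQ(D\rho^{j-2}/y)$ for $j\ge3$.

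\medskip\noindent{\it Step 5. Conservation of area and choice of test functions.}
Let $\mathfrak m$ be the product of $\Omega^{\alpha-1}\dd\Omega\,\dd\phi/2\pi$ and the law of the noise. It is invariant under the flow combined with the time shift of the noise. Define the scalar
\begin{equation}
\mu=\sum_{j<2N}\frac{(-\partial)^j}{j!}\Big(\Omega^{\alpha-1}\,\overline{(Y-\Omega)^j}\Big)\ \in\ \Omega^{\alpha-1}(1+\cP^{-1}).
\end{equation}
The Leibniz rule gives the identity
\begin{equation}
\mu\,{\mathcal A}f=({\mathcal B}f')'+\gamma f',\qquad {\mathcal B}=\sum_{j\ge0}B_j\partial^j,\quad
B_j=\sum_{i\ge0}(-\partial)^i(\mu A_{i+j+2}),\quad\gamma=\mu\beta-B_0'.\label{div}
\end{equation}
By Step 4, $B_0\in\cQ(y^{\alpha-1}D)$ and $B_0\simeq y^{\alpha-1}D$, while $B_j\in\cQ(y^{\alpha-2}D\rho^j)$ for $j\ge1$. Since $\alpha\le3$, the function $\gamma$ and all its derivatives are bounded.

We show that $\gamma$ is in fact very small. Take $f'(y)=\gamma(y)\theta(y-y_0)$, where $\theta\ge0$ is a bump function equal to 1 near 0 and $y_0$ is large. Then $F-f(\infty)$ and $\cL F$ are $\mathfrak m$-integrable, and invariance implies $\int\cL F\,\dd\mathfrak m=0$. We insert (\ref{avg}), expand ${\mathcal A}f(Y)$ around $\Omega$ with $2N$ terms, and integrate by parts. The main term is
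\[
\int\mu\,{\mathcal A}f\,\dd y=\int\gamma^2(y)\,\theta(y-y_0)\,\dd y.
\]
Both remainders are $\cO(\Omega^{-N})$ uniformly in $y_0$, and they vanish unless $y_0\le\Xi\,(1+\Omega)$. They are thus bounded by $\Xi\,y_0^{4-N}(1+\Omega)^{-4}$, whose integral is $O(y_0^{4-N})$. As $\gamma'$ is bounded, we conclude that
\begin{equation}
|\gamma(y)|^3=O(y^{4-N}).\label{gamma}
\end{equation}

Now fix $m\ge0$ and put $\Psi(y)=\int_1^y\mu(y')y'^m\dd y'$. For large $y$ choose
\begin{equation}
f'=\sum_{i<N}(1-B_0^{-1}{\mathcal B})^i\,B_0^{-1}\Psi,
\end{equation}
and cut this off smoothly at small $y$. The operator $1-B_0^{-1}{\mathcal B}$ maps $\cQ(w)$ into $\cQ(w/y)$. Therefore
\begin{equation}
f'\in\cQ(y^{m+1}/D),\qquad f'\simeq\frac{y^{m+1}}{(m+\alpha)D},\qquad {\mathcal B}f'-\Psi\in\cQ(y^{m+\alpha-N}).
\end{equation}
In particular $\rho^{j-1}|f^{(j)}|=O(y^{m+2\sigma+4})$, with an exponent that does not depend on $N$ or $K$. We can thus choose $N$, and then $K$, so that the errors from (\ref{avg}), from (\ref{gamma}) and from ${\mathcal B}f'-\Psi$ are all $\cO(\Omega^{-1})$. By (\ref{Gij}), each $\cR G_i$ lies in $\cQ(y^{m+1}/\rho)$. Using (d), we have obtained functions $F_m$ and $f_m$ such that
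\begin{equation}
\cL F_m=\Omega^m+\cO(\Omega^{m-1}),\qquad F_m=f_m(Y)+\cO(\Omega^{m+7/2}),\qquad
f_m(y)\simeq\int^y\frac{y'^{\,m+1}\,\dd y'}{(m+\alpha)D(y')}.\label{Fm}
\end{equation}

\medskip\noindent{\it Step 6. Escape from low energies.}
We prove that, for every $R$ and every initial point ${\bf p}\ne0$,
\begin{equation}
\frac1t\int_0^t{\bf 1}\{\Omega(s)\le R\}\,\dd s\longrightarrow0\qquad\hbox{almost surely.}\label{esc}
\end{equation}
Let $\Phi^\xi$ be the flow of (\ref{eq}) from time $0$ to time $T$. It preserves area and is real analytic in the initial point and in $\xi\in L^2(0,T)$. We use two facts about the noise.

First, $\hat v/H\in L^2$ by (C). By the Cameron-Martin theorem, adding to $\xi$ a linear combination of translates of $v$ does not change its null sets. We take $v$ supported in $(1,\infty)$ and write $v_\lambda=\lambda_1v(\cdot-t_1)+\lambda_2v(\cdot-t_2)$, with $t_i\ge0$ rational and $T$ an integer beyond the support of both translates.

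Second, a translation of $h$ does not change the law of $\xi$, so in this step we may assume that the support of $h$ starts at 0. Titchmarsh's theorem \cite{Titch} says that the left ends of supports add under convolution. Convolution by $h$ on $L^2(0,T)$ thus has an injective adjoint, and hence dense range. Given the past of $W$ at time 0, the law of $\xi$ therefore has full support in $L^2(0,T)$.

We claim that for each ${\bf p}\ne0$ one can choose $t_1$, $t_2$, $T$ so that
\begin{equation}
J(\xi)=\det\partial_\lambda\Phi^{\xi+v_\lambda}({\bf p})\big|_{\lambda=0}
\end{equation}
is nonzero for some forcing $\xi_*$. The zeros of $\hat v$ are isolated, so by (\ref{sys}) a small $\xi_*$ supported in $[0,1]$ brings the frequency to a value with $\hat v(\Omega)\ne0$. The later motion is free. Pulled back by the free flow, the response to $v(\cdot-t_i)$ is the Hamiltonian vector field of $Q(\Omega,\phi+\Omega t_i)$, where $Q\propto X^2\sum_\ell b_\ell\hat v(\ell\Omega)e^{i\ell\phi}$ is not constant in $\phi$. The gradient of this function is $(\partial Q+t_i\partial_\phi Q,\ \partial_\phi Q)$. Two times $t_i$ that differ by $2\pi/\Omega$, with $\partial_\phi Q\ne0$, give independent gradients, and so do nearby rational times. This proves the claim.

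By the ergodic theorems of Birkhoff and von Neumann, the average in (\ref{esc}) converges $\mathfrak m$-almost everywhere and in $L^2(\mathfrak m)$ to an invariant function. This function is also the limit of the backward averages. Let $\Pi_0,\Pi_T\in L^2({\mathbb R}^2)$ be its values at times $0$ and $T$, as functions of the phase point. Then $\Pi_0$ depends only on $\xi$ before time $0$, $\Pi_T$ depends only on $\xi$ after time $T$, and $\Pi_0\circ(\Phi^\xi)^{-1}=\Pi_T$. Adding $v_\lambda$ changes neither $\Pi_0$ nor $\Pi_T$. Hence, almost surely,
\begin{equation}
\Pi_0\circ(\Phi^{\xi+v_\lambda})^{-1}=\Pi_0\circ(\Phi^{\xi})^{-1}
\end{equation}
for all rational $\lambda$ and all our choices of $t_1,t_2,T$. Both sides are continuous in the forcing and in $\lambda$, with values in $L^2({\mathbb R}^2)$. By the full conditional support, the identity holds for every forcing on $(0,T)$ and every $\lambda$. Differentiating it in $\lambda$ at $\xi_*$, we find two vector fields, independent near ${\bf p}$, that annihilate $\Pi_0$ in the sense of distributions. Thus $\Pi_0$ is constant on the punctured plane, and being square integrable it is zero. This proves (\ref{esc}) for almost every initial point.

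Now fix ${\bf p}\neq0$. Then $J(\xi)\ne0$ almost surely. To see this, take a countable set of Cameron-Martin directions that is dense in $L^2(0,T)$. Since $J$ is analytic and not identically zero, at any zero of $J$ some iterated derivative $\tilde J$ along these directions (possibly $J$ itself) vanishes while $\partial_e\tilde J\ne0$ for one further direction $e$. Each such set meets the lines parallel to $e$ in countable sets, so it is null.

Almost surely, the points at time $T$ from which (\ref{esc}) fails form a set of zero area, and this set depends only on the later noise. When $J(\xi)\ne0$, the analytic map $\lambda\mapsto\Phi^{\xi+v_\lambda}({\bf p})$ avoids it for almost every $\lambda$. By Fubini's theorem, (\ref{esc}) holds almost surely for the noise $\xi+v_\lambda$ with some fixed $\lambda$. By the Cameron-Martin theorem it holds for $\xi$.

\medskip\noindent{\it Step 7. The moments.}
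Since $|\dot\Omega|\le C|\xi|$, all moments are finite at finite times and the stochastic integrals have zero mean. Thus
\begin{equation}
\langle F_m(t)\rangle=\langle F_m(0)\rangle+\int_0^t\langle\cL F_m(s)\rangle\,\dd s.\label{dynkin}
\end{equation}
For $m=0$, Eq.~(\ref{Fm}) gives $|\langle\cL F_0\rangle-1|\le C\langle(1+\Omega)^{-2}\rangle^{1/2}$. The time average of the right side tends to zero by (\ref{esc}), so $\langle F_0\rangle\simeq t$. By (\ref{rho}), (\ref{Fm}), the bound $|Y-\Omega|\le\Xi$ and Young's inequality,
\[
\Omega^{2\sigma+2}/C-\Xi\le F_0\le C\,\Omega^{2\sigma+4}+\Xi.
\]
This proves (i).

Assume now (\ref{res}). By (\ref{rho}) we have $z\ge4$, and integration by parts gives $f_m\simeq y^{m+z}/\big((m+\alpha)(m+z)D_*\big)$. For every $\epsilon>0$ there is therefore a $\Xi$ such that
\begin{equation}
\big|(m+\alpha)(m+z)D_*F_m-\Omega^{m+z}\big|\le\epsilon\,\Omega^{m+z}+\Xi,\qquad
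|\cL F_m-\Omega^m|\le\epsilon\,\Omega^m+\Xi.
\end{equation}
For $m=0$ we get $\langle\Omega^z\rangle\simeq\alpha zD_*t$. For $m=kz$ with $k\ge1$, Eq.~(\ref{dynkin}) gives by induction
\begin{equation}
\langle\Omega^{(k+1)z}\rangle\simeq(kz+\alpha)(k+1)zD_*\int_0^t\langle\Omega^{kz}\rangle\dd s\simeq(z^2D_*t)^{k+1}\prod_{j=0}^{k}\Big(j+\frac\alpha z\Big).
\end{equation}
These are the moments of the Gamma distribution, which is determined by its moments. This proves the convergence in law in (ii), and (\ref{mom}) follows by uniform integrability.

\medskip\noindent{\it Step 8. The exponents.}
For the spectrum (\ref{comb}), write $\Omega\tau=2\pi k+\delta$ with $|\delta|\le\pi$. When $k\to\infty$ and $\delta\to0$, we have $\Omega^\sigma H(\ell\Omega)\to0$ for each $\ell\ne0$, and so
\[
(\Omega\tau)^{2\sigma}\Delta_\ell\longrightarrow\cD\,|a_\ell|^2|\ell|^{-2\sigma}P(u)/u^2 .
\]
By (\ref{Hl}), the left side is bounded by $C|a_\ell|^2[u]^{-2}$ for $|u|\le\Omega/2$. The second term of (\ref{D2}) is $O(\Omega^{-4\sigma})$ and matters only when $\sigma=1$. Dominated convergence gives
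\begin{equation}
D\simeq\frac{\cD}{(\Omega\tau)^{2\sigma}}\Big(M_{q-\sigma}\,\delta^{2q}+\frac{\Lambda}{\Omega^2}\Big),\label{local}
\end{equation}
with $\Lambda$ as in (\ref{Lambda}). Values of $\delta$ bounded away from zero contribute only $O(\Omega^{2\sigma})$ to the mean of $1/D$ over a period, because $a_1\ne0$. Since $\int\dd x/(1+x^{2q})=\pi/(q\sin(\pi/2q))$, this mean is equivalent to $\Omega^{z-2}/D_*$, with $z$ and $D_*$ given by (\ref{z}). Summing over the periods proves (iii).

For (iv), the value $z=2\sigma+2$ is given by $q=0$. For the other values, take $q\ge1$, $0<\eta<1/q$ and
\begin{equation}
H(\omega)=(1-i\omega)^{-\sigma}\big(1-e^{i\omega}+(1-i\omega)^{-\eta}\big)^q.
\end{equation}
This filter is real and causal. The real part of the second parenthesis is at least $[\omega]^{-\eta}/C$, so its modulus is comparable to $|\sin(\omega/2)|+[\omega]^{-\eta}$. Conditions (A)--(C) follow, and $D_2/D_1\to0$. For $\Omega=2\pi k+\Omega^{-\eta}x$,
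\begin{equation}
D\simeq\Omega^{-2\sigma-2q\eta}\sum_{\ell\ge1}|a_\ell|^2\ell^{-2\sigma}\big|(-i\ell)^{-\eta}-i\ell x\big|^{2q}.
\end{equation}
Over the whole period, the term $\ell=1$ gives $D\ge\Omega^{-2\sigma-2q\eta}[x]^{2q}/C$. Dominated convergence then yields (\ref{res}) with $z=2\sigma+2+(2q-1)\eta$. These values fill the interval $(2\sigma+2,2\sigma+4)$.

\section{Concluding remarks}

The growth exponent of a random nonlinear oscillator is not determined by the average decay of the noise spectrum. To reach a given frequency, the oscillator must pass through all the lower ones, so the harmonic mean of the diffusion coefficient sets the time scale. When the spectrum has equally spaced zeros, this mean is dominated by narrow layers in which every harmonic of the motion falls on a zero. The oscillator crosses them because the noise also modulates its phase, and the resulting sidebands reach frequencies where the spectrum does not vanish. By Eq.~(\ref{local}), a layer has width $\Omega^{-1/q}$, and diffusion inside it is slower by a factor $\Omega^2$. This accounts for the shift $2-1/q$ of the exponent $z$. The same mechanism makes $D_*$ proportional to the fractional power $2-1/2q$ of the noise intensity.

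Our results concern the energy and the amplitude of the undamped equation (\ref{eq}), with Gaussian noise and $\sigma\ge1$. We have not treated the distribution of the angle, friction or additive noise. A spectrum with a high-frequency cut-off cannot be produced by a causal filter, so the saturation conjectured in \cite{M07} for that case is not decided here. The moving average does show that the vanishing of the second order coefficient at a given energy is not enough to confine the oscillator.

\end{document}
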